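\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\tK}{\widetilde K}
\newcommand{\fX}{\mathfrak X}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\ab}{{\rm ab}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\begin{center}
{\Large The Size of the Unramified Iwasawa Modules\\ of Maximal Multiple $\Zp$-Extensions}
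\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $p$ be an odd prime, $K$ a number field with $r$ complex places, and $X_{\tK}$ the unramified Iwasawa module of the compositum $\tK$ of all $\Zp$-extensions of $K$. Greenberg's generalized conjecture predicts that $X_{\tK}$ is pseudo-null. We show that it is nevertheless often very large. If $K$ is totally imaginary and $p$ splits completely, its $\Zp$-rank is at least an explicit number $c(r)\sim 4^{r-1}/\sqrt{\pi r}$. If ramification is allowed at one prime and $p\ge r-1$, the smallest possible module is $\Zp^{u(r)}$ with $u(r)\sim 2c(r)$. It occurs exactly when $K$ is $p$-rational and a regulator, given by the Chow form of a Grassmannian, is a unit. In that case Greenberg's conjecture holds for $K$. Secondly, we show that for fixed $p$ and almost all cyclotomic fields, $X_{\tK}$ has Krull dimension at least $(\frac12-\varepsilon)r$. In particular it is not finitely generated over $\Zp$.
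\end{abstract}

\section{Introduction}
\subsection{The unramified Iwasawa modules and their size}

Let $K$ be a number field, $\tK$ its maximal multiple $\Zp$-extension, and $X_{\tK}$ the Galois group of the maximal unramified abelian pro-$p$ extension of $\tK$. This is a finitely generated torsion module over $\Zp[[\Gal(\tK/K)]]$ \cite{Gr73}. Greenberg's generalized conjecture \cite{Gr01} says that its annihilator has height at least $2$. If so, the characteristic ideal carries no information, and the size of $X_{\tK}$ has to be measured in another way.

For this reason Miura, Murakami, Otsuki and Okano \cite{MMOO} studied the Galois coinvariant of $X_{\tK}$. For an imaginary quadratic field in which $p$ splits, they computed its order and related it to the module with ramification allowed at one prime. For CM-fields in which $p$ splits completely, Fujii and Jaulent showed that $X_{\tK}\neq0$ in degree greater than $6$ (see \cite{Fu22} and the account in \cite{Ok}). Okano \cite{Ok} classified the cases with $X_{\tK}=0$, under Leopoldt's conjecture. For $p$-rational fields in which $p$ splits completely, Mizusawa and Okano \cite{MO} gave a presentation matrix of the coinvariant. It yields a lower bound for the number of generators which is quadratic in $r$, the number of complex places. In other directions, Sharifi \cite{Sh} bounded the height of the annihilator from below for certain fields $\Q(\mu_p)$, and Bleher et al.\ \cite{B} studied the part of codimension two.

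This paper concerns the whole module. It has two parts, ``{\it Rank}'' (\S\ref{s2}, \S\ref{s3}, \S\ref{s5}) and ``{\it Dimension}'' (\S\ref{s4}). In the first, we show that $X_{\tK}$ has a trivial zero of exponentially large multiplicity, and we find the regulator which governs it. When this regulator is a unit, we determine the analogue of the $\lambda$-invariant: exactly for the module ramified at one prime, and up to a factor of about $2$ for $X_{\tK}$. In the second, we show that for many CM-fields the support of $X_{\tK}$ has at least about half the dimension of the Iwasawa algebra. We know of no earlier result of either kind.

The lower bounds are unconditional; in particular they do not use Leopoldt's conjecture. We do not prove Greenberg's conjecture in general. We prove a strong form of it under an explicit condition, which can be checked by a finite computation.

\subsection{Notation}

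Throughout, $p$ is an odd prime and $K$ is a number field with $r$ complex places. Put $\Gamma=\Gal(\tK/K)$ and $\Lambda=\Zp[[\Gamma]]$, and let $I$ be the augmentation ideal of $\Lambda$. For a finitely generated $\Lambda$-module $M$, we write $\rank M=\dim_{\Qp}(M\otimes_{\Zp}\Qp)$, which may be infinite, and $\dim M$ for the Krull dimension of $M$.

Let $G$ be the Galois group of the maximal pro-$p$ extension of $K$ unramified outside $p$. The field $K$ is called $p$-rational if $G$ is a free pro-$p$ group. For a prime $v\mid p$, put $d_v=[K_v:\Qp]$ and let $G_v$ be the Galois group of the maximal pro-$p$ extension of $K_v$. We fix a map $G_v\to G$ by choosing a prime above $v$. If $d_v=1$, we choose generators $\tau_v,\sigma_v$ of $G_v$ lifting the Artin symbols of $1-p$ and $p$.

For a set $P$ of primes of $K$ above $p$, let $X^P$ be the Galois group of the maximal abelian pro-$p$ extension of $\tK$ which is unramified outside $p$ and unramified above $P$. Thus $X^P=X_{\tK}$ if $P$ contains all primes above $p$. We put $\fX=X^{\emptyset}$.

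\subsection{Main theorems of ``{\it Rank}''}

\begin{thm}\label{A}
Let $P$ be any set of primes of $K$ above $p$, and put $m=\sum_{v\in P}\binom{d_v+1}{2}$. Then for every $k\ge1$,
$$
\rank\,(X^P/I^kX^P)\ \ge\ \sum_{q=0}^{k-1}\binom{r+q}{q}\max\left\{0,\ \frac{r(r+q+1)}{q+2}-m\right\}.
$$
\end{thm}

The cases $m=2r$ and $m=2r-1$ lead to the numbers
$$
c(r)=\sum_{q=0}^{r-3}\binom{r+q}{q}\frac{r(r-3-q)}{q+2},\qquad
u(r)=\sum_{q=0}^{r-2}\binom{r+q}{q}\frac{(r-1)(r-2-q)}{q+2}.
$$
For $r\ge3$, formula (\ref{tel}) below gives
$$
c(r)=1+\frac{r^2-4r+1}{(r-1)(r-2)}\binom{2r-2}{r+1},\qquad u(r)=c(r)+\binom{2r-2}{r+1}.
$$
Hence $c(r)\sim4^{r-1}/\sqrt{\pi r}$ and $u(r)\sim2c(r)$. Some values are as follows.
$$
\begin{array}{c|rrrrrr}
r&3&4&5&6&7&10\\ \hline
c(r)&0&2&15&79&364&26963\\
u(r)&1&8&43&199&859&58787
\end{array}
$$

\begin{cor}\label{A1}
If $K$ is totally imaginary of degree $2r\ge8$ and $p$ splits completely in $K$, then $\rank X_{\tK}\ge c(r)$.
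\end{cor}

More generally, if $K$ is totally imaginary and all $d_v\le d$, then $m\le r(d+1)$. So the bound is exponential in $r$ for each fixed $d$.

We next determine when the bound for $m=2r-1$ is attained. Let $P$ consist of $2r-1$ primes with $d_v=1$. The main case is that of a totally imaginary field in which $p$ splits completely, where $X^P$ is the module ramified at a single prime of $K$. Consider the following condition.
\begin{itemize}
\item[$({\rm N}_P)$] There are no linearly independent $x,y\in\Hom(G,\overline{\mathbb F}_p)$ such that
$x(\tau_v)y(\sigma_v)=x(\sigma_v)y(\tau_v)$ for all $v\in P$.
\end{itemize}
This condition involves only the finite group $G^{\ab}/p$, which is given by class field theory.

The Grassmannian of planes in an $(r+1)$-dimensional space has dimension $2r-2$. Its Chow form is a primitive, absolutely irreducible integral polynomial in the coefficients of $2r-1$ alternating forms. Over $\overline\Q$ it vanishes exactly when the forms have a common isotropic plane. If $K$ is $p$-rational, then $\Gamma\simeq\Zp^{r+1}$, and we define $\cR_P\in\Zp$, up to a unit, as the value of the Chow form at the elements
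$$
\omega_v=\sigma_v\wedge\tau_v\in{\textstyle\bigwedge^2}\,\Gamma\qquad(v\in P).
$$

\begin{thm}\label{B}
Suppose that $r\ge2$ and $p\ge r-1$, and let $P$ consist of $2r-1$ primes with $d_v=1$.
\begin{itemize}
\item[{\rm(i)}] We have $\dim_{\Fp}X^P/pX^P\ge u(r)$, and the following are equivalent:
$$
{\rm(a)}\ \dim_{\Fp}X^P/pX^P=u(r),\qquad
{\rm(b)}\ X^P\simeq\Zp^{u(r)},\qquad
{\rm(c)}\ ({\rm N}_P)\text{ holds}.
$$
If they hold, then $K$ is $p$-rational and $I^{r-2}X^P=0$.
\item[{\rm(ii)}] Suppose that $K$ is $p$-rational. Then $({\rm N}_P)$ holds if and only if $\cR_P\in\Zp^\times$. If $\cR_P\ne0$, then
$$
\rank\,(X^P/I^{r-2}X^P)=u(r),\qquad
\#\left(I^{r-2}X^P/I^{r-1}X^P\right)=\#\left(\Zp/\cR_P^{\,r-1}\right).
$$
\end{itemize}
\end{thm}

Since $X_{\tK}$ is a quotient of $X^P$, and $\dim\Lambda=r+2$ for $p$-rational $K$, we obtain the following.

\begin{cor}\label{B1}
In the situation of Corollary \ref{A1}, suppose that $p\ge r-1$ and that $({\rm N}_P)$ holds for some $P$. Then $X_{\tK}$ is finitely generated over $\Zp$, and
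$$
c(r)\le\rank X_{\tK}\le u(r).
$$
Its annihilator has height exactly $r+1$. In particular, Greenberg's generalized conjecture holds for $K$ and $p$.
\end{cor}

\begin{rem}
For an imaginary quadratic field with class number prime to $p$, condition $({\rm N}_P)$ is Gold's criterion \cite{Go} for $\lambda=1$. Part (ii) is a counterpart of the coinvariant formula in \cite{MMOO}.

By counting dimensions, $2r-1$ general decomposable forms in $r+1$ variables have no common isotropic plane. In this sense $({\rm N}_P)$ is the generic case. We verify it for a field of degree $8$ in \S\ref{s5}, but we cannot prove that it holds for fields of arbitrarily large degree. It fails for CM-fields with $r\ge4$. Indeed, the minus part of $\Hom(G,\overline{\mathbb F}_p)$ has dimension at least $r$, conjugate primes impose the same equation on it, and $2r-4\ge r$.
\end{rem}

The proof of Theorem \ref{B} compares $X^P$ with a Koszul module. Such comparisons for Alexander invariants of discrete groups are due to Papadima and Suciu \cite{PS}; see also \cite{AF2}. The essential outside input is the vanishing theorem which Aprodu, Farkas, Papadima, Raicu and Weyman \cite{AF1} used to prove Green's conjecture for general curves. The lower bounds come from a count of generators and relations in the manner of Golod and Shafarevich.

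\subsection{Main theorems of ``{\it Dimension}''}

Let $K$ be a CM-field with maximal real subfield $K^+$, so that $[K^+:\Q]=r$. For a prime $v\mid p$ of $K^+$, put $e_v=[K^+_v:\Qp]$.

\begin{thm}\label{C}
Let $T$ be a set of primes of $K^+$ above $p$, and let $T_s$ consist of those primes in $T$ which split in $K$. Suppose that
$$
\sum_{v\in T_s}2e_v+\sum_{v\in T\setminus T_s}(e_v+1)>r
\qquad\text{and}\qquad
k:=r-\sum_{v\in T}e_v-\#T_s\ge1 .
$$
Then $\dim X_{\tK}\ge k+1$ and $\rank X_{\tK}=\infty$.
\end{thm}

\begin{cor}\label{C1}
\begin{itemize}
\item[{\rm(i)}] Let $K$ be any CM-field of degree $2r\ge6$. For a set of primes $p$ of positive density, $\dim X_{\tK}\ge\lceil r/2\rceil$ and $X_{\tK}$ is not finitely generated over $\Zp$.
\item[{\rm(ii)}] Fix $p$ and $\varepsilon>0$. For a set of integers $n$ of density one, the field $K=\Q(\mu_n)$ satisfies $\dim X_{\tK}\ge(\frac12-\varepsilon)r$.
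\end{itemize}
\end{cor}

For example, (i) applies to $\Q(\mu_7)$ and every $p\equiv-1\pmod7$. For abelian fields we have $\dim\Lambda=r+2$ by Brumer's theorem. So (ii) shows that the height $2$ in Greenberg's conjecture cannot in general be replaced by $(\frac12+\varepsilon)r$.

\section{Proof of Theorem \ref{A}}\label{s2}
\subsection{Preliminaries from module theory}

For a commutative ring $B$, let $S=\bigoplus_qS_q=B[t_1,\dots,t_N]$, and put
$$
\Omega=\bigoplus_{q\ge0}\Omega_q,\qquad
\Omega_q=\Ker\Bigl(S_{q+1}^N\to S_{q+2},\ (f_i)\mapsto\sum_i t_if_i\Bigr).
$$
Each $\Omega_q$ is free over $B$, and its formation commutes with base change. Since the Koszul complex is exact, $\Omega$ is generated over $S$ by $\Omega_0=\bigwedge^2B^N$. Put
\begin{equation}\label{w}
w_q(N,m):=\rank_B\Omega_q-m\rank_BS_q=\binom{N+q-1}{q}\left(\frac{(N-1)(N+q)}{q+2}-m\right).
\end{equation}
With $s_k=\sum_{q<k}\rank_BS_q=\binom{N+k-1}{N}$, the definition of $\Omega_q$ gives
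\begin{equation}\label{tel}
\sum_{q=0}^{k-2}w_q(N,m)=Ns_k-(s_{k+1}-1)-ms_{k-1}.
\end{equation}

Let $\cG$ be a finitely generated pro-$p$ group, and let $\cG\to D\simeq\Zp^N$ be a surjection with kernel $\cH$. Choose a basis $\gamma_i$ of $D$ and put $t_i=\gamma_i-1$. Write
$$
\Lambda_D=\Zp[[D]]=\Zp[[t_1,\dots,t_N]],\qquad R_D=\Qp[[t_1,\dots,t_N]],
$$
and let $I_D\subset\Lambda_D$ be the augmentation ideal. The ring $R_D$ is the completion of the localization of $\Lambda_D$ at $I_D$, so it is flat over $\Lambda_D$.

Let $A$ be the Alexander module, that is, the module of $\cH$-coinvariants of the augmentation ideal of $\Zp[[\cG]]$. Write $dg\in A$ for the class of $g-1$, so that $d(gh)=dg+g\,dh$. We use the following standard facts \cite[Chapter V, \S6]{NSW}. We have $A/I_DA=\cG^{\ab}$, and there is an exact sequence
\begin{equation}\label{cr}
0\to\cH^{\ab}\xrightarrow{\ d\ }A\to I_D\to0 .
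\end{equation}
A presentation of $\cG$ with $a$ generators and $b$ relations gives an exact sequence
\begin{equation}\label{pres}
\Lambda_D^b\to\Lambda_D^a\to A\to0 .
\end{equation}

\begin{lem}\label{alex}
Put $n=\rank\cG^{\ab}$ and $\widehat\Omega=\Omega\otimes_SR_D$, where $B=\Qp$. There is a surjection
$$
\widehat\Omega\oplus R_D^{\,n-N}\longrightarrow\cH^{\ab}\otimes_{\Lambda_D}R_D .
$$
If $\cG$ has a presentation with $a$ generators and $b$ relations, its kernel is generated by $n-a+b$ elements.
\end{lem}

\begin{proof}
Choose lifts $g_1,\dots,g_N$ of the $\gamma_i$, and elements $g_{N+1},\dots,g_n\in\cH$, which together form a basis of $\cG^{\ab}\otimes\Qp$. By Nakayama's lemma the $dg_i$ define a surjection $R_D^n\to A\otimes R_D$. Let $Z$ be its kernel. The composite map to $I_D\otimes R_D$ sends the basis to $t_1,\dots,t_N,0,\dots,0$, so its kernel is $\widehat\Omega\oplus R_D^{n-N}$. By (\ref{cr}), the quotient of this module by $Z$ is $\cH^{\ab}\otimes R_D$.

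By (\ref{pres}), the kernel $Z'$ of $R_D^a\to A\otimes R_D$ is generated by $b$ elements. Schanuel's lemma gives $Z\oplus R_D^a\simeq Z'\oplus R_D^n$. Since $R_D$ is local, the last claim follows.
\end{proof}

\subsection{Higher Galois coinvariants}

Let $a$ and $b$ be the numbers of generators and relations in a minimal presentation of $G$. The global Euler characteristic formula \cite[\S8.7, \S10.4]{NSW} gives
\begin{equation}\label{euler}
a-b=r+1 .
\end{equation}
Write $N=\rank\Gamma=r+1+\delta$, where $\delta\ge0$ is the Leopoldt defect. Put $R=R_\Gamma$, and let $\mathfrak n$ be its maximal ideal. By Lemma \ref{alex} applied to $G\to\Gamma$, the module $\fX\otimes R$ is the quotient of $\widehat\Omega$ by a submodule with $\delta$ generators.

Let $v\in P$. Let $D\simeq\Zp^\rho$ be the image of $G_v\to\Gamma$, and let $H_v$ be the kernel. We have $\rank G_v^{\ab}=d_v+1$. Also $\rho\ge1$, because $v$ ramifies in the cyclotomic $\Zp$-extension. By Lemma \ref{alex}, $H_v^{\ab}\otimes R_D$ is generated by
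$$
\binom\rho2+(d_v+1-\rho)\le\binom{d_v+1}2
$$
elements. The map $\Lambda_D\to R$ factors through $R_D$. So the same number of elements generates the $R$-submodule of $\fX\otimes R$ spanned by the image of $H_v^{\ab}$.

Let $Y$ be the quotient of $\fX$ by the $\Lambda$-span of the images of $H_v^{\ab}$ for $v\in P$. It corresponds to an extension of $\tK$ in which all primes above $P$ split completely, so it is a quotient of $X^P$. We have shown that $Y\otimes R$ is the quotient of $\widehat\Omega$ by a submodule with $m+\delta$ generators. Now
$$
R/\mathfrak n^j=(\Lambda/I^j)\otimes\Qp=\bigoplus_{q<j}S_q,\qquad
\widehat\Omega/\mathfrak n^j\widehat\Omega=\bigoplus_{q<j}\Omega_q .
$$
Hence for every $j\le k$,
\begin{equation}\label{low}
\rank\,(X^P/I^kX^P)\ge\rank\,(Y/I^jY)\ge\sum_{q<j}w_q(r+1+\delta,\,m+\delta).
\end{equation}

It remains to remove $\delta$. We may assume $r\ge1$. Then
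\begin{equation}\label{mono}
\frac{(r+\delta)(r+\delta+q+1)}{q+2}-\delta=\frac{r(r+q+1)}{q+2}+\frac{\delta(2r+\delta-1)}{q+2}.
\end{equation}
So if $w_q(r+1,m)\ge0$, then $w_q(r+1+\delta,m+\delta)\ge w_q(r+1,m)$, with strict inequality when $\delta>0$. The function $r(r+q+1)/(q+2)$ is non-increasing in $q$. Hence the $q<k$ with $w_q(r+1,m)\ge0$ form an initial segment $\{q<j\}$. Using this $j$ in (\ref{low}) proves Theorem \ref{A}. \qed

\section{Proof of Theorem \ref{B}}\label{s3}

Let $A$ be the Alexander module of $G\to\Gamma$. For $v$ with $d_v=1$, let $\xi_v\in\fX$ be the class of $\sigma_v\tau_v\sigma_v^{-1}\tau_v^{-1}$. In $A$ we have
\begin{equation}\label{xi}
\xi_v=(\sigma_v-1)\,d\tau_v-(\tau_v-1)\,d\sigma_v .
\end{equation}

\begin{lem}\label{rel}
If $d_v=1$ for all $v$ in a set $P'$ of primes above $p$, then $X^{P'}=\fX/\sum_{v\in P'}\Lambda\xi_v$.
\end{lem}

\begin{proof}
The inertia subgroup of $G_v$ is generated by $\tau_v$ and $[G_v,G_v]$, and $\tau_v$ has infinite order in $\Gamma$. So the inertia group over $\tK$ is $[G_v,G_v]$. This group is normally generated by the commutator of $\sigma_v$ and $\tau_v$.
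\end{proof}

Take $N=r+1$ in \S2.1. Any $2r-1$ elements $\omega_v\in\Omega_0=\bigwedge^2B^{r+1}$ define maps
$$
\Phi_q\colon S_q^{2r-1}\to\Omega_q,\qquad(f_v)\mapsto\sum_vf_v\omega_v .
$$
The graded module $\bigoplus_q\Coker\Phi_q$ is called the Koszul module. By (\ref{w}),
$$
w_{r-2}(r+1,2r-1)=0,\qquad\sum_{q=0}^{r-2}w_q(r+1,2r-1)=u(r).
$$
In particular $\Phi_{r-2}$ is given by a square matrix. If it is injective, then so is $\Phi_q$ for every $q\le r-2$, as we see by multiplying an element of the kernel by a power of $t_1$.

\begin{thm}[{\cite[Theorem 1.3]{AF1}}]\label{AF}
Let $r\ge2$, and let $B$ be an algebraically closed field of characteristic $0$ or at least $r-1$. Then $\Phi_{r-2}$ is surjective if and only if the $\omega_v$, regarded as alternating forms on the dual of $B^{r+1}$, have no common isotropic plane.
\end{thm}

\begin{lem}\label{det}
As a polynomial in the coefficients of the $\omega_v$, the determinant of $\Phi_{r-2}$ is the $(r-1)$-st power of the Chow form times an integer prime to $p$.
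\end{lem}

\begin{proof}
By Theorem \ref{AF}, the determinant and the Chow form have the same zeros over $\overline\Q$. So the determinant is an integer multiple of a power of the Chow form. In each $\omega_v$, the determinant has degree $\rank_BS_{r-2}=\binom{2r-2}{r}$. The degree of the Chow form in each $\omega_v$ is the degree $\frac1r\binom{2r-2}{r-1}$ of the Grassmannian \cite[Chapter 3]{GKZ}. The ratio is $r-1$. Finally, $2r-1$ general forms over $\overline{\mathbb F}_p$ have no common isotropic plane, so the determinant is nonzero modulo $p$ by Theorem \ref{AF}.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Here $G$ is free of rank $r+1$, so $\Gamma=G^{\ab}$ and $A=\Lambda^{r+1}$. Condition $({\rm N}_P)$ says that the $\omega_v$ have no common isotropic plane over $\overline{\mathbb F}_p$. The first claim follows from Theorem \ref{AF} and Lemma \ref{det}.

By (\ref{cr}) we have $\fX=\Omega\otimes_S\Lambda$ with $B=\Zp$. Hence $I^q\fX/I^{q+1}\fX=\Omega_q$. By (\ref{xi}), the image of $\xi_v$ in $\Omega_0=\bigwedge^2\Gamma$ is $\omega_v$.

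Suppose that $\cR_P\ne0$, so that $\Phi_q$ is injective for $q\le r-2$. Consider an element $\sum f_v\xi_v$ with $f_v\in\Lambda$ not all zero, and let $j$ be maximal such that all $f_v\in I^j$. If $j\le r-2$, the image of this element in $\Omega_j$ is a nonzero element of the image of $\Phi_j$. If $j>r-2$, the element lies in $I^{r-1}\fX$. By Lemma \ref{rel} it follows that
\begin{equation}\label{gr}
I^qX^P/I^{q+1}X^P\simeq\Coker\Phi_q\qquad(0\le q\le r-2).
\end{equation}
These modules have ranks $w_q(r+1,2r-1)$, whose sum is $u(r)$. The last one is finite, and Lemma \ref{det} gives its order.
\end{proof}

\begin{proof}[Proof of {\rm(i)}]
The inequality follows from Theorem \ref{A}, and (b) clearly implies (a).

Assume (c). If $a\ge r+2$, the Grassmannian of planes in $\Hom(G,\overline{\mathbb F}_p)$ has dimension $2a-4\ge2r$. Then any $2r-1$ hyperplane sections of it have a common point, contrary to $({\rm N}_P)$. So $a=r+1$ and $b=0$ by (\ref{euler}), and $K$ is $p$-rational. By (ii) and Lemma \ref{det}, $\Phi_{r-2}$ is bijective modulo $p$. Hence $\Phi_q$ is injective modulo $p$ for $q\le r-2$. Thus all the modules (\ref{gr}) are free over $\Zp$, and the last one is zero. Nakayama's lemma gives $I^{r-2}X^P=0$, and (b) follows.

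Now assume that (c) fails. We show that $\dim_{\Fp}X^P/pX^P>u(r)$. If $\delta>0$, this follows from (\ref{low}) and (\ref{mono}) with $j=k=r-1$. So let $\delta=0$. Then $N=r+1$ and $a=N+b$.

Put $A'=A/\sum_{v\in P}\Lambda\xi_v$ and $\Lambda_k=\Lambda/(p,I^k)$, so that $\dim_{\Fp}\Lambda_k=s_k$. By (\ref{cr}) and Lemma \ref{rel}, the sequence
$$
X^P/pX^P\to A'\otimes\Lambda_r\to I\otimes\Lambda_r\to0
$$
is exact. Its last term has dimension $s_{r+1}-1$. The module $A'$ has $a$ generators and $b+2r-1$ relations. All coefficients of these relations lie in $(p,I)$, since $A'/(p,I)A'=G^{\ab}/p$ has dimension $a$. Therefore $A'\otimes\Lambda_r$ is the cokernel of a map
$$
\Psi\colon\Lambda_{r-1}^{\,b+2r-1}\to\Lambda_r^{\,a}.
$$
Using (\ref{tel}) with $k=r$, we obtain
\begin{align*}
\dim_{\Fp}X^P/pX^P&\ge as_r-(b+2r-1)s_{r-1}+\dim_{\Fp}\Ker\Psi-(s_{r+1}-1)\\
&=u(r)+b(s_r-s_{r-1})+\dim_{\Fp}\Ker\Psi .
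\end{align*}
If $b>0$, we are done. If $b=0$, then $K$ is $p$-rational, and $\Phi_{r-2}$ is not injective modulo $p$ by Theorem \ref{AF}. The restriction of $\Psi$ to the part of degree $r-2$ is $\Phi_{r-2}$ modulo $p$. Hence $\Ker\Psi\ne0$, and the inequality is again strict.
\end{proof}

\section{Proof of Theorem \ref{C}}\label{s4}

We use primes which split completely in an anticyclotomic extension and outweigh the units. This idea comes from Iwasawa's construction of positive $\mu$-invariants \cite{Iw}. Here the primes lie above $p$, and their ramification is absorbed by $\tK$ itself. For a prime $w\mid p$ of $K$, let $J_w\subset\Gamma$ be its inertia group.

\begin{prop}\label{split}
Let $K$ be totally imaginary, and let $L\subset\tK$ be a $\Zp^k$-extension of $K$ with $k\ge1$. Let $W$ be a set of primes above $p$ which split completely in $L$, and suppose that $\sum_{w\in W}\rank J_w>r$. Then $\rank X_{\tK}=\infty$, and the annihilator of $X_{\tK}$ lies in the kernel of $\Lambda\to\Zp[[\Gal(L/K)]]$.
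\end{prop}

\begin{proof}
For $w\in W$, let $U_w$ be the group of principal units of $K_w$, and let $U_w^0$ be the kernel of the reciprocity map $U_w\to J_w$. Let $F/K$ be a finite subextension of $L/K$, with group $\Delta$. The completion of $F$ at any prime above $w$ is canonically $K_w$.

Let $M$ be the maximal abelian pro-$p$ extension of $F$ which is unramified outside $W$, and on which $U_w^0$ acts trivially at every prime above every $w\in W$. Then $M/K$ is Galois. Class field theory gives an exact sequence of $\Zp[\Delta]$-modules
$$
\mathcal O_F^\times\otimes\Zp\to\bigoplus_{w\in W}\Zp[\Delta]\otimes_{\Zp}J_w\to\Gal(M/F).
$$
By the unit theorem, each character of $\Delta$ occurs at most $r$ times in $\mathcal O_F^\times\otimes\overline\Q_p$. So each character of $\Delta$ occurs in $\Gal(M/F)\otimes\overline\Q_p$.

The extension $M\tK/\tK$ is abelian, and we claim that it is unramified. This is clear outside $W$. Above $w\in W$, the local extension given by $M\tK/K$ is a compositum of two abelian extensions of $K_w$. Its inertia group is therefore the image of $U_w$. An element of $U_w$ acting trivially on $\tK$ lies in $U_w^0$, so it also acts trivially on $M$. This proves the claim.

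Thus $\Gal(M/M\cap\tK)$ is a quotient of the $\Lambda$-module $X_{\tK}$. Since $\Delta$ acts trivially on $\Gal(M\cap\tK/F)$, every nontrivial character of $\Delta$ occurs in $\Gal(M/M\cap\tK)\otimes\overline\Q_p$. Letting $F$ vary, we get $\rank X_{\tK}=\infty$.

Let $f\in\Zp[[\Gal(L/K)]]$ be the image of an element annihilating $X_{\tK}$. By the above, $f$ vanishes at all nontrivial characters of finite order. For $1\ne\gamma\in\Gal(L/K)$, the element $(\gamma-1)f$ vanishes at all characters of finite order, so it is zero. Hence $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Decompose $\Gamma=\Gamma^+\oplus\Gamma^-$ under complex conjugation. The minus part of the global units is finite. So by class field theory, $(\bigoplus_{w\mid p}U_w)^-\to\Gamma^-$ has finite kernel and cokernel, and $\rank\Gamma^-=r$.

Suppose that $v\in T$ splits as $w\overline w$. Then $U_w$ projects isomorphically onto $(U_w\oplus U_{\overline w})^-$, so $\rank J_w=\rank J_{\overline w}=e_v$. The decomposition groups of $w$ and $\overline w$ have the same image in $\Gamma^-$, and it has rank at most $e_v+1$.

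Suppose that only one prime $w$ lies above $v\in T$. Then $U_w^-$ has image of rank $e_v$ in $\Gamma^-$. Also $U_w^+$ has infinite image in $\Gamma^+$, because $w$ ramifies in the cyclotomic $\Zp$-extension. So $\rank J_w\ge e_v+1$. The minus part of the pro-$p$ completion of $K_w^\times$ has rank $e_v$. Hence the decomposition group of $w$ has image of rank $e_v$ in $\Gamma^-$.

Let $W$ be the set of primes of $K$ above $T$. The quotient of $\Gamma^-$ by the images of their decomposition groups has rank at least $k$. So there is a $\Zp^k$-extension $L/K$ in which $W$ splits completely. By hypothesis $\sum_{w\in W}\rank J_w>r$. Since $\Zp[[\Gal(L/K)]]$ has dimension $k+1$, Proposition \ref{split} gives the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
(i) Take $p$ whose Frobenius in the Galois closure of $K$ is complex conjugation. Then $p$ splits completely in $K^+$, and all primes above it are inert in $K$. Apply Theorem \ref{C} with $\#T=\lfloor r/2\rfloor+1$, so that $k=\lceil r/2\rceil-1\ge1$.

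(ii) The primes $l\equiv3\pmod4$ modulo which $p$ is a nonzero square have positive density. So for any fixed $j\geq 1$, the integers $n$ with at least $j$ such prime factors have density one. Let $n'$ be the prime-to-$p$ part of such an $n$. Then $-1$ is not a power of $p$ modulo $n'$, so all primes of $K^+$ above $p$ split in $K$. Their number $g$ is the index of $\langle-1,p\rangle$ in $(\Z/n')^\times$, so $g\ge2^{j-2}$. Their common local degree $e$ satisfies $p^e>n'\ge3^j$.

Take $\#T=\lfloor g/2\rfloor+1$. Then $2e\,\#T>ge=r$, and
$$
k=r-(e+1)\#T\ge r\left(1-\Bigl(\frac12+\frac1g\Bigr)\Bigl(1+\frac1e\Bigr)\right).
$$
If $j$ is large in terms of $p$ and $\varepsilon$, this is positive and at least $(\frac12-\varepsilon)r$.
\end{proof}

\section{An example in the case where $r=4$}\label{s5}

\begin{prop}
Let $K=\Q(\sqrt{-1},\sqrt[4]2)$ and $p=73$. Then $({\rm N}_P)$ holds for every set $P$ of seven primes above $p$. Moreover, $X_{\tK}$ is a quotient of $\Zp^8$ of rank $7$ or $8$, and its annihilator has height $5$.
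\end{prop}

\begin{proof}
Write $\theta=\sqrt[4]2$ and $i=\sqrt{-1}$. In $\Zp$ there are a fourth root $\theta_0$ of $2$ and a square root $i_0$ of $-1$ with $\theta_0\equiv967$ and $i_0\equiv-776\pmod{p^2}$. Put $\theta_j=i_0^j\theta_0$. The eight primes above $p$ correspond to the embeddings $(\theta,i)\mapsto(\theta_j,\epsilon i_0)$, where $j\in\Z/4$ and $\epsilon=\pm1$.

Define a homomorphism $\ell\colon\Qp^\times\to\Fp$ by $\ell(p)=0$ and $\ell(z)=(z^{p-1}-1)/p$ for $z\in\Zp^\times$. Let $F\subset K$ have class number one. By class field theory, an $\Fp$-valued Galois character of $F$ unramified outside $p$ is a family of local vectors $(\alpha_\iota,\beta_\iota)$, indexed by the embeddings $\iota\colon F\to\Qp$, such that
$$
\sum_\iota\bigl(\alpha_\iota\,\ell(\iota\eta)+\beta_\iota\ord_p(\iota\eta)\bigr)=0\qquad\text{for all $p$-units $\eta$ of $F$.}
$$
Here $\alpha_\iota$ and $\beta_\iota$ are the values at $\tau_\iota$ and $\sigma_\iota$. We apply this to $\Q(\theta)$, $\Q(i)$ and $\Q(\sqrt{-2})$.

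For $\Q(\theta)$, the values $\ell(\eta(\theta_j))$ are as follows. The first element is a unit. The other two have norm $p$, and a star marks the embedding of valuation one.
$$
\begin{array}{c|cccc}
\eta&j=0&j=1&j=2&j=3\\ \hline
1+\theta&18&6&63&59\\
1+2\theta^2-\theta^3&62^*&62&33&62\\
3+\theta^3&65&5^*&59&17
\end{array}
$$
These elements and their images under $\theta\mapsto-\theta$ give six independent equations, so they generate the $p$-units modulo $p$-th powers. The solutions are spanned by the cyclotomic character, with all local vectors $(1,0)$, and the character with local vectors
$$
Q_0=(5,1),\qquad Q_1=(-7,32),\qquad Q_{j+2}=-Q_j .
$$
For $\Q(i)$, we have $p=(3+8i)(3-8i)$, and $3-8i_0$ is a unit with $\ell$-value $7$. This gives the local vectors $\pm(1,14)$. For $\Q(\sqrt{-2})$, we have $p=(1-6\sqrt{-2})(1+6\sqrt{-2})$, and $1+6i_0\theta_0^2$ is a unit with $\ell$-value $38$. This gives the local vectors $\pm(1,3)$.

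Every irreducible representation of the dihedral group $\Gal(K/\Q)$ has a nonzero vector fixed by $\Gal(K/F)$ for one of these three fields $F$. Hence $\Hom(G,\Fp)$ is the sum of three distinct one-dimensional representations and the two-dimensional one. It has a basis $x_0,\dots,x_4$ whose local vectors at $(j,\epsilon)$ are
$$
(1,0),\qquad\epsilon(1,14),\qquad\epsilon(-1)^j(1,3),\qquad Q_j,\qquad\epsilon Q_{j+1}.
$$

Suppose that $x,y$ satisfy the equations in $({\rm N}_P)$, and write $x\wedge y=\sum_{\mu<\nu}z_{\mu\nu}\,x_\mu\wedge x_\nu$. The eight local equations are linear in the $z_{\mu\nu}$ and sum to zero, so all eight hold. Taking sums and differences, they become
$$
z_{02}=z_{12}=0,\qquad14z_{01}+21z_{34}=0,\qquad
\begin{pmatrix}1&57&53\\32&-4&59\end{pmatrix}
\begin{pmatrix}z_{03}&z_{04}\\z_{14}&-z_{13}\\z_{24}&z_{23}\end{pmatrix}=0 .
$$
So the two columns of the last matrix are $s$ and $t$ times $(-2,31,-3)$, for some $s,t\in\overline{\mathbb F}_p$. The Pl\"ucker relations for $\{0,2,3,4\}$ and $\{1,2,3,4\}$ give $s^2=t^2$ and $st=0$. Hence $s=t=0$. The relation for $\{0,1,3,4\}$ then gives $z_{01}z_{34}=0$, so $x\wedge y=0$. This proves $({\rm N}_P)$.

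By Theorem \ref{B}, $X^P\simeq\Zp^8$ and $I^2X^P=0$. Let $w$ be the prime outside $P$, so that $X_{\tK}=X^P/\Lambda\xi_w$ by Lemma \ref{rel}. By the decomposition above, $\bigwedge^2\Gamma$ has no nonzero $\Gal(K/\Q)$-invariants. Hence $\sum_{v\mid p}\omega_v=0$, and the image of $\xi_w$ lies in $IX^P$. Therefore $\Lambda\xi_w=\Zp\xi_w$ in $X^P$, and $X_{\tK}$ has rank $7$ or $8$. The height is given by Corollary \ref{B1}.
\end{proof}

\end{document}
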